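\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\tuple}[1]{{\mathbf {#1}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Cocharacter-closure and Weil restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a reductive group $G$ acting on an affine variety $V$ over an arbitrary field $k$. Bate, Herpel, Martin and R\"ohrle deduced Galois and Levi ascent/descent for cocharacter-closed $G(k)$-orbits from Tits' Centre Conjecture, assuming that the destabilizing locus is a subcomplex of the spherical building. We give a short, case-free proof which uses no buildings and does not need this assumption. It rests on the observation that Weil restriction to a suitable subfield of $k$ brings the problem within reach of Kempf's optimality argument.
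\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose that a reductive group $G$, not necessarily connected, acts on an affine variety $V$, and that everything is defined over a field $k$. Write $Y_k(G)$ for the set of $k$-defined cocharacters of $G$, and $k_s$ for the separable closure of $k$. Following \cite{GIT}, the orbit $G(k)\cdot v$ of a point $v\in V$ is called \emph{cocharacter-closed over $k$} if it contains $\lim_{a\to 0}\lambda(a)\cdot v$ for every $\lambda\in Y_k(G)$ for which this limit exists. One would like to know that this property is unaffected by separable algebraic extensions of $k$ (\emph{Galois ascent/descent}), and by replacing $G$ with the centralizer of a torus of the stabilizer $G_v$ (\emph{Levi ascent/descent}).

Bate, Herpel, Martin and R\"ohrle proved the descent statements in \cite{cochars}, together with ascent when $G_v$ has a $k$-defined maximal torus. In \cite[Thm.\ 1.1]{BHMR} they proved the theorem below under the hypothesis that the $k_s$-defined cocharacters along which $v$ has a limit form a subcomplex $\Sigma_{v,k_s}$ of the spherical building of $G$ over $k_s$. Their proof is the only earlier one known to us. It depends on Tits' Centre Conjecture, which was established type by type in \cite{MT}, \cite{LRC} and \cite{RC}, and on the main results of \cite{cochars}. The proof given here needs neither, and the hypothesis on $\Sigma_{v,k_s}$ plays no part in it.

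\begin{thm}
\label{thm:main}
Let $v\in V$, let $S$ be a $k$-defined torus of $G_v$ and put $L=C_G(S)$.
\begin{itemize}
\item[(i)] If $v\in V(k)$ and $G(k_s)\cdot v$ is not cocharacter-closed over $k_s$, then for some $\sigma\in Y_k(L)$ the limit $\lim_{a\to 0}\sigma(a)\cdot v$ exists and is not in $G(k_s)\cdot v$.
\item[(ii)] If $v\in V(k)$ and $k'/k$ is separable algebraic, then $G(k)\cdot v$ is cocharacter-closed over $k$ exactly when $G(k')\cdot v$ is cocharacter-closed over $k'$.
\item[(iii)] The orbit $G(k)\cdot v$ is cocharacter-closed over $k$ exactly when $L(k)\cdot v$ is cocharacter-closed over $k$ for the action of $L$.
\end{itemize}
\end{thm}

The ascent statements come from the following more precise form of (i). Together, Theorems \ref{thm:main} and \ref{thm:ascent} also give the second main result of \cite{BHMR}, namely \cite[Thm.\ 1.3]{BHMR}, without its hypotheses on $G_v^0$ or $G^0$.

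\begin{thm}
\label{thm:ascent}
Let $v\in V(k)$ and let $S$ be a $k$-defined torus of $G_v$. Suppose that for some $\lambda\in Y_{k_s}(G)$ the limit $\lim_{a\to 0}\lambda(a)\cdot v$ exists and is not in $R_u(P_\lambda)(k_s)\cdot v$. Then there is $\sigma\in Y_k(C_G(S))$, with $G_v(k_s)\subseteq P_\sigma$, such that $\lim_{a\to 0}\sigma(a)\cdot v$ exists and is not in $G(k_s)\cdot v$.
\end{thm}

Here is the idea. If the limit $v'$ of $v$ along $\lambda$ lies outside the geometric orbit $G\cdot v$, then the method of Kempf, Rousseau and Hesselink \cite{kempf}, \cite{rousseau}, \cite{He} supplies a canonical, hence Galois-stable, class of destabilizing cocharacters. Over an imperfect field, however, $v'$ can lie in $G\cdot v$ without lying in $G(k_s)\cdot v$; this obstacle is pointed out in \cite[Sec.\ 1]{GIT}. We remove it by making the ground field \emph{smaller}. Weil restriction to a subfield $F$, with $k/F$ finite and purely inseparable, changes neither the separable points nor the Galois group. But for suitable $F$ it puts $v$ and $v'$ in different geometric orbits. The restricted group need not be reductive, which does no harm because we optimize only over cocharacters of $G$.

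As in \cite{BHMR}, there are consequences for Serre's notion of complete reducibility. For connected $G$, the two parts of the next result are found in \cite[Thm.\ 1.1]{BMR} and \cite[Thm.\ 1.4]{BHMR}, where they are derived from the Centre Conjecture.

\begin{thm}
\label{thm:cr}
Let $H$ be a subgroup of $G$.
\begin{itemize}
\item[(i)] If $H$ is $k$-defined and $k'/k$ is separable algebraic, then $G$-complete reducibility of $H$ over $k$ and over $k'$ are equivalent.
\item[(ii)] If $S$ is a $k$-defined torus centralizing $H$, then $G$-complete reducibility and $C_G(S)$-complete reducibility of $H$ over $k$ are equivalent.
\end{itemize}
\end{thm}

\begin{rem}
The contribution of this note is the use of Weil restriction to separate the two orbits. The other steps adapt known arguments, which we give in full. The optimization is that of Kempf, in the rational form used in \cite{He} and \cite[Sec.\ 4]{GIT}. The open cell argument in Proposition \ref{prop:separate} is taken from \cite[Thm.\ 3.3]{GIT}, a result that goes back to Kraft and Kuttler in a special case. Lemma \ref{lem:descent} merges the arguments of \cite[Thm.\ 3.1]{GIT} and \cite[Prop.\ 2.11]{cochars}, and the reduction to $k$-points is that of \cite[Lem.\ 2.16]{GIT}. When $[k:k^p]$ is finite, Lemma \ref{lem:empty} is a form of the fact that Kato's relative perfection is geometrically reduced; see \cite{BS}. A general framework for studying cocharacters of non-reductive groups in invariant theory is developed in \cite{edifices}.
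\end{rem}

Section \ref{sec:prelims} lists the standard facts on algebraic groups that we use. Section \ref{sec:weil} contains the separation of orbits. Theorems \ref{thm:main} and \ref{thm:ascent} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:cr} in Section \ref{sec:cr}.

\section{Notation and preliminaries}
\label{sec:prelims}

Fix an algebraic closure $\ovl k\supseteq k_s$ and put $\Gamma=\Gal(k_s/k)=\Aut(\ovl k/k)$. Varieties are geometrically reduced and are identified with their sets of $\ovl k$-points. Algebraic groups are smooth and affine. The stabilizer $G_v$ need not be $k$-defined, and $G_v(k_s)$ means $G_v\cap G(k_s)$.

We use the following facts without further reference. The $k_s$-points of a $k_s$-variety are dense, and in a $k$-variety the closure of a $\Gamma$-stable set of $k_s$-points is $k$-defined \cite[AG.13.3, AG.14.4]{borel}. Every $k_s$-defined torus splits over $k_s$, and every $k$-defined torus of a $k$-group lies in a $k$-defined maximal torus \cite[8.11, 18.2]{borel}. The $k_s$-defined maximal tori of a $k_s$-group $H$ are $H(k_s)$-conjugate \cite[Thm.\ C.2.3]{CGP}. Thus any $k_s$-defined cocharacter of $H$ can be moved into any one of them by $H(k_s)$.

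\subsection{Cocharacters and $G$-modules}

There is a $k$-defined equivariant closed embedding of $V$ in a finite-dimensional $G$-module \cite[1.12]{borel}. It changes neither orbits nor limits, so \emph{from now on $V$ is a $k$-defined $G$-module}.

Write $Y_{k_s}=Y_{k_s}(G)$; its $\Gamma$-fixed elements form $Y_k(G)$. For $\lambda\in Y_{k_s}$, let $V_{\lambda,\geq r}$ be the sum of the weight spaces of $\lambda$ of weight at least $r$, and define $V_{\lambda,>r}$ and $V_{\lambda,<r}$ likewise. The limit $\lim_{a\to 0}\lambda(a)\cdot v$ exists precisely when $v\in V_{\lambda,\geq 0}$, and it is then the component of $v$ of weight $0$. In this case we say that $\lambda$ \emph{destabilizes} $v$.

\subsection{R-parabolic subgroups}
\label{subsec:par}

For $\lambda\in Y_{k_s}$, the \emph{R-parabolic subgroup} $P_\lambda$ consists of those $g\in G$ for which $c_\lambda(g)=\lim_{a\to 0}\lambda(a)g\lambda(a)^{-1}$ exists. The homomorphism $c_\lambda$ has kernel $U_\lambda=R_u(P_\lambda)$, and its image is the centralizer $L_\lambda$ of $\lambda$, called an \emph{R-Levi subgroup}. All of these are defined over $k_s$, and over $k$ if $\lambda$ is. We have $P_\lambda=U_\lambda\rtimes L_\lambda$ as group schemes, and multiplication $P_\lambda\times U_{-\lambda}\to G$ is an open immersion \cite[Prop.\ 2.1.8]{CGP}. The group $P_\lambda^0$ is parabolic in $G^0$, so for $\lambda,\mu\in Y_{k_s}$ the intersection $P_\lambda\cap P_\mu$ contains a $k_s$-defined maximal torus of $G$ \cite[20.7]{borel}.

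Looking at matrix entries in a basis of weight vectors, one sees that
\begin{equation}
\label{eq:filtration}
g\cdot V_{\lambda,\geq r}=V_{\lambda,\geq r}\quad (g\in P_\lambda),
\qquad
(u-1)\cdot V_{\lambda,\geq r}\subseteq V_{\lambda,>r}\quad (u\in U_\lambda).
\end{equation}
This does not use reductivity. It asserts the vanishing of certain regular functions on smooth groups, so it holds also for points with values in any $k_s$-algebra.

\subsection{The set $Y_{k_s}(\QQ)$}

Let $Y_{k_s}(\QQ)$ be the set of fractions $\lambda/n$, with $\lambda\in Y_{k_s}$ and $n$ a positive integer, where $\lambda/n=\mu/m$ if $m\lambda=n\mu$. It is the union of the spaces $Y(T,\QQ)=Y_{k_s}(T)\otimes\QQ$ over the $k_s$-defined maximal tori $T$ of $G$. Put $P_{\lambda/n}=P_\lambda$, $L_{\lambda/n}=L_\lambda$ and $V_{\lambda/n,\geq r}=V_{\lambda,\geq nr}$.

As in \cite{kempf}, fix a norm $\|\ \|$ on $Y_{k_s}(\QQ)$ that is invariant under $G(k_s)$ and $\Gamma$, and whose square is a positive definite rational quadratic form on each $Y(T,\QQ)$. To get one, take $T$ to be $k$-defined, average a form over the finite group of automorphisms of $Y(T,\QQ)$ generated by $N_G(T)$ and $\Gamma$, and extend by conjugation.

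\section{Weil restriction and separation of orbits}
\label{sec:weil}

\subsection{Restriction to a subfield}
\label{subsec:weil}

Call a subfield $F$ of $k$ \emph{admissible} if $k/F$ is finite and purely inseparable. Let $F_s\subseteq\ovl k$ be the separable closure of such a field. Then $k_s=k\otimes_F F_s$ and $\Gamma=\Gal(F_s/F)$. The ring
$$
R_F=k\otimes_F\ovl k
$$
is local with residue field $\ovl k$. We regard it as a $k_s$-algebra through the subring $k\otimes_F F_s$.

The \emph{Weil restriction} of a smooth affine $k$-variety $X$ is the smooth affine $F$-variety $\wt X$ with $\wt X(A)=X(k\otimes_F A)$ for all $F$-algebras $A$ \cite[Sec.\ A.5]{CGP}. Thus
$$
\wt X(F)=X(k),\qquad \wt X(F_s)=X(k_s),\qquad \wt X(\ovl k)=X(R_F),
$$
and the middle identification respects the action of $\Gamma$. In particular, $\wt G$ is an algebraic $F$-group and $\wt V$ is an $F$-defined $\wt G$-module.

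A $k_s$-morphism $\phi$ from $\mathbb G_m$ or $\mathbb A^1$ to $X$ gives an $F_s$-morphism $\wt\phi$ from $\mathbb G_m$ or $\mathbb A^1$ to $\wt X$, by the rule $\wt\phi(a)=\phi(1\otimes a)$ for $a$ in any $F_s$-algebra. So each $\lambda\in Y_{k_s}$ gives a cocharacter $\wt\lambda$ of $\wt G$. Moreover, if a $k_s$-point of $V$, or of $G$ under conjugation, has a limit along $\lambda$, then it has the same limit along $\wt\lambda$.

The map $\lambda\mapsto\wt\lambda$ commutes with the actions of $G(k_s)$ and $\Gamma$. It takes the cocharacters of a $k_s$-defined torus $T$ to commuting cocharacters, and is additive on them. Hence any $\wt G$-module $W$ is a direct sum of subspaces $W_\chi$, indexed by the characters $\chi$ of $T$, such that $\wt\lambda$ acts on $W_\chi$ with weight $\langle\lambda,\chi\rangle$ for all $\lambda\in Y_{k_s}(T)$. We write $W_{\lambda/n,\geq r}$ for $W_{\wt\lambda,\geq nr}$. Since limits are preserved, \eqref{eq:filtration} for $\wt G$ shows that
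\begin{equation}
\label{eq:W}
g\cdot W_{\mu,\geq r}=W_{\mu,\geq r}\qquad\text{for all }\mu\in Y_{k_s}(\QQ)\text{ and }g\in P_\mu(k_s).
\end{equation}

\subsection{Schemes without separable points}

Equations with no solution in $k_s$ may acquire one in $\ovl k$. The next lemma says that they cannot have solutions in all the rings $R_F$. We use MacLane's criterion in the following form: a finitely generated algebra $A$ over a field $K$ of characteristic $p>0$ is geometrically reduced if and only if $A\otimes_K K^{1/p}$ is reduced \cite[Prop.\ 2.10]{tanaka}.

\begin{lem}
\label{lem:empty}
Let $X$ be an affine $k_s$-scheme of finite type with $X(k_s)=\emptyset$. Then $X(R_F)=\emptyset$ for some admissible subfield $F$ of $k$.
\end{lem}

\begin{proof}
In characteristic $0$ take $F=k$. In characteristic $p>0$, choose a $p$-basis $B$ of $k$. Thus for each power $q$ of $p$, the monomials in $B$ with all exponents less than $q$ form a basis of $k$ over $k^q$. For a finite subset $C$ of $B$, the field $F=k^q(B\setminus C)$ is admissible, and $k\cong F[x_c: c\in C]/(x_c^q-c^q)$. So $R_F$ is the ring
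$$
R(C,q)=\ovl k[x_c: c\in C]\big/\big((x_c-c)^q: c\in C\big),\qquad x_c=c\otimes 1.
$$
Enlarging $C$ or $q$ shrinks $F$, so it gives a $k_s$-algebra that maps onto $R(C,q)$. Hence the condition $X(R(C,q))=\emptyset$ survives such an enlargement. We show by noetherian induction on $X=\Spec A$ that it holds for some $C$ and $q$.

We may assume $A\neq 0$. As $X(k_s)=\emptyset$, the algebra $A$ is not geometrically reduced, so $A\otimes_{k_s}k_s^{1/p}$ contains an element $z\neq 0$ with $z^p=0$. The monomials $m$ in $B$ with exponents less than $p$ span $k_s=k\,k_s^p$ over $k_s^p$, so we can write $z$ as a finite sum $\sum_m f_m\otimes m^{1/p}$ with $f_m\in A$. Then
\begin{equation}
\label{eq:relation}
\sum_m m f_m^p=0\quad\text{in }A,
\end{equation}
and the $f_m$ are not all zero. They cut out a proper closed subscheme $X'$ of $X$, so by induction $X'(R(C,q))=\emptyset$ for some $C$ and $q$. Enlarge $C$ so that every $m$ in \eqref{eq:relation} is a monomial in $C$.

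Suppose there is a $k_s$-algebra homomorphism $\varphi\colon A\to R(C,pq)$. The $\ovl k$-subalgebra of $R(C,pq)$ generated by the $x_c^p$ contains all $p$th powers, and the monomials in the $x_c$ with exponents less than $p$ form a basis of $R(C,pq)$ over it. So \eqref{eq:relation} forces $\varphi(f_m)^p=0$ for all $m$. Expanding $\varphi(f_m)$ in monomials in the $x_c-c$, we see that it lies in the ideal generated by the $(x_c-c)^q$. Therefore the composite $A\to R(C,pq)\to R(C,q)$ kills every $f_m$, and gives a point of $X'(R(C,q))$. This is a contradiction, so $X(R(C,pq))=\emptyset$.
\end{proof}

\subsection{Separating a point from its limit}

\begin{prop}
\label{prop:separate}
Let $v\in V(k)$ and $\lambda\in Y_{k_s}$. Suppose that $v'=\lim_{a\to 0}\lambda(a)\cdot v$ exists and is not in $U_\lambda(k_s)\cdot v$. Then there are an admissible subfield $F$, an $F$-defined finite-dimensional $\wt G$-module $W$ and an $F$-defined $\wt G$-equivariant morphism $f\colon\wt V\to W$ such that $f(v)\neq 0$ and $f(v')=0$.
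\end{prop}

\begin{proof}
The equation $u\cdot v'=v$ defines a closed $k_s$-subscheme of $U_\lambda$ with no $k_s$-point. By Lemma \ref{lem:empty}, we can choose $F$ so that $v\notin U_\lambda(R)\cdot v'$, where $R=R_F$. Let $\OO=G(R)\cdot v$ be the geometric $\wt G$-orbit of $v$. Since $v'=\lim_{a\to 0}\wt\lambda(a)\cdot v$, we have $v'\in\ovl\OO$. We claim that $v'\notin\OO$.

Suppose otherwise. As $R$ is local, $\Omega=P_\lambda(R)U_{-\lambda}(R)$ is the preimage of the open cell $P_\lambda U_{-\lambda}$ under the reduction morphism $G(R)\to G(\ovl k)$. So $\Omega$ is open in $\wt G$. Orbit maps are open, so $\Omega\cdot v'$ is a neighbourhood of $v'$ in $\OO$, and it therefore contains $\wt\lambda(a)\cdot v$ for some $a\in\ovl k^*$. Since $\wt\lambda(a)\in P_\lambda(R)$, we can write
$$
v=ulu^-\cdot v'\qquad\text{with } u\in U_\lambda(R),\ l\in L_\lambda(R),\ u^-\in U_{-\lambda}(R).
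$$
Then $(ul)^{-1}\cdot v-v'=u^-\cdot v'-v'$. By \eqref{eq:filtration}, the left side lies in $V_{\lambda,\geq 0}(R)$ and the right side in $V_{\lambda,<0}(R)$. So both vanish, and $v=ul\cdot v'$. Comparing components of weight $0$ gives $v'=l\cdot v'$. Thus $v=u\cdot v'$, contrary to the choice of $F$. This proves the claim.

The boundary $\ovl\OO\setminus\OO$ is closed and stable under $\wt G$ and $\Gamma$. Let $Z$ be the closure of its set of $F_s$-points. Then $Z$ is $F$-defined, $v'\in Z$ and $v\notin Z$. Also $Z$ is $\wt G$-stable, because $\wt G(F_s)$ is dense in $\wt G$. Hence the polynomials on $\wt V$ of degree at most $d$ that vanish on $Z$ form an $F$-defined $\wt G$-module $I$. For large $d$ they do not all vanish at $v$. Take $W=I^*$, and let $f(x)$ be evaluation at $x$.
\end{proof}

\begin{ex}
Let $k=\mathbb F_p(t)$, and let $(g_{ij})\in G=\GL_2$ act on the plane $V$ by the matrix $(g_{ij}^p)$. The limit of $v=(1,t)$ along $\lambda(a)={\rm diag}(1,a)$ is $v'=(1,0)$, which lies in $G\cdot v$. Take $F=k^p$. Then $\wt V=R_F\oplus R_F$, and $p$th powers in $R_F$ lie in $\ovl k$. So the map $f(x,y)=x\wedge y\in\bigwedge^2_{\ovl k}R_F$ is equivariant, with $\wt G$ acting on the target by $\det^p$. It vanishes at $v'$ but not at $v$.
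\end{ex}

\section{Proofs of the main results}
\label{sec:proofs}

We begin with a lemma that takes care of Galois descent and Levi descent together.

\begin{lem}
\label{lem:descent}
Let $v\in V(k)$, let $S$ be a $k$-defined torus of $G_v$, put $L=C_G(S)$ and let $\lambda\in Y_k(L)$. If $v'=\lim_{a\to 0}\lambda(a)\cdot v$ exists and lies in $U_\lambda(k_s)\cdot v$, then it lies in $(U_\lambda(k)\cap L)\cdot v$.
\end{lem}

\begin{proof}
For $u\in U_\lambda$, the component of $u^{-1}\cdot v$ of weight $0$ is $v'$, by \eqref{eq:filtration}. So $v=u\cdot v'$ if and only if $\lambda$ fixes $u^{-1}\cdot v$, that is, if and only if $u\cdot\lambda$ fixes $v$.

Let $H$ be the closure of $P_\lambda(k_s)\cap G_v$. This is a $k$-defined group that fixes $v$. It contains $S$ and, by hypothesis, the image of a $U_\lambda(k_s)$-conjugate of $\lambda$. Choose a $k$-defined maximal torus $T$ of $H$ containing $S$. Conjugating further by $H(k_s)$, we obtain a $P_\lambda(k_s)$-conjugate $\mu$ of $\lambda$ in $Y_{k_s}(T)$. As $P_\lambda=U_\lambda\rtimes L_\lambda$, we have $c_\lambda\circ\mu=\lambda$, and $\mu=u\cdot\lambda$ for a unique $u\in U_\lambda(k_s)$.

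The kernel of $c_\lambda$ is unipotent, so $c_\lambda$ is injective on $T$. Hence $\mu$ is the only cocharacter of $T$ with $c_\lambda\circ\mu=\lambda$, and so it is fixed by $\Gamma$. Now $\Gamma$ and $S(k_s)$ stabilize $U_\lambda(k_s)$ and fix both $\lambda$ and $\mu$. By uniqueness they fix $u$, so $u\in U_\lambda(k)\cap L$. Finally, $v=u\cdot v'$ because $\mu$ fixes $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ascent}]
Take $f\colon\wt V\to W$ as in Proposition \ref{prop:separate} and put $w=f(v)$. This is a nonzero vector fixed by $\Gamma$ and by $G_v(k_s)$. Both groups therefore stabilize the set
$$
\Lambda=\{\mu\in Y_{k_s}(\QQ)\mid v\in V_{\mu,\geq 0}\text{ and }w\in W_{\mu,\geq 1}\}.
$$
By \eqref{eq:filtration} and \eqref{eq:W}, if $\mu\in\Lambda$ then every $P_\mu(k_s)$-conjugate of $\mu$ is in $\Lambda$. If $\mu\in Y_{k_s}$ destabilizes $v$, then $f(\lim_{a\to 0}\mu(a)\cdot v)=\lim_{a\to 0}\wt\mu(a)\cdot w$, and this is zero exactly when $\mu\in\Lambda$. It follows that $\lambda\in\Lambda$. It also follows that the limit of $v$ along any cocharacter in $\Lambda$ lies outside $G(k_s)\cdot v$, since $f$ has no zero on that orbit.

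\smallskip
\emph{Step 1: the norm attains a minimum on $\Lambda$.}
Let $T$ be a $k_s$-defined maximal torus of $G$, and write $v=\sum v_\chi$ and $w=\sum w_\chi$ for the weight decompositions relative to $T$ (see Section \ref{subsec:weil}). The set $\Lambda_T=\Lambda\cap Y(T,\QQ)$ is given by the inequalities
$$
\langle\mu,\chi\rangle\geq 0\quad\text{if }v_\chi\neq 0,
\qquad
\langle\mu,\chi\rangle\geq 1\quad\text{if }w_\chi\neq 0.
$$
Suppose $\Lambda_T\neq\emptyset$. The real solutions form a closed convex set, which has a unique point $\mu_T$ of least norm. The inequalities that are equalities at $\mu_T$ define a rational affine subspace, and $\mu_T$ is the orthogonal projection of $0$ onto it. So $\mu_T$ is rational, that is, $\mu_T\in\Lambda_T$.

Conjugating $T$ by $G(k_s)$ to a fixed torus $T_0$ preserves norms. It turns the inequalities above into a system indexed by some of the weights of $T_0$ on $V$ and $W$, and there are only finitely many such systems. So $\|\mu_T\|$ takes only finitely many values, and the minimum is attained. Call the elements of $\Lambda$ of least norm \emph{optimal}. They are permuted by $\Gamma$ and by $G_v(k_s)$.

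\smallskip
\emph{Step 2: the optimal elements all have the same R-parabolic subgroup.}
Let $\mu$ be optimal and let $T$ be any $k_s$-defined maximal torus of $P_\mu$. Some $P_\mu(k_s)$-conjugate of $\mu$ lies in $Y(T,\QQ)$. This conjugate is optimal, so it equals $\mu_T$. If $\nu$ is also optimal, we can take $T\subseteq P_\mu\cap P_\nu$ by Section \ref{subsec:par}. We conclude that $P_\mu=P_{\mu_T}=P_\nu$. Call this group $P$. We have also shown that $\mu$ and $\nu$ are $P(k_s)$-conjugate.

\smallskip
\emph{Step 3: descent to $k$.}
By Step 2, $P(k_s)$ is $\Gamma$-stable, so $P$ is $k$-defined. If $g\in G_v(k_s)$ and $\mu$ is optimal, then $g\cdot\mu=h\cdot\mu$ for some $h\in P(k_s)$, so $g\in hL_\mu\subseteq P$. Thus $G_v(k_s)\subseteq P$, and hence $S\subseteq P$. Choose a $k$-defined maximal torus $T$ of $P$ containing $S$. By Step 2, $\mu_T$ exists and is optimal. It is fixed by $\Gamma$, being the unique shortest element of the $\Gamma$-stable set $\Lambda_T$. Choose a positive integer $n$ such that $\sigma=n\mu_T$ is a cocharacter. Then $\sigma\in Y_k(T)\subseteq Y_k(C_G(S))$, $\sigma\in\Lambda$ and $P_\sigma=P$, as required.
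\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $v\in V(k)$, and consider the condition
\begin{equation}
\label{eq:star}
\lim_{a\to 0}\lambda(a)\cdot v\in U_\lambda(k_s)\cdot v
\quad\text{for every $\lambda\in Y_{k_s}(G)$ that destabilizes $v$.}
\end{equation}
Under the hypothesis of (i) this condition fails, so (i) follows from Theorem \ref{thm:ascent}.

If \eqref{eq:star} holds, then $L(k)\cdot v$ is cocharacter-closed over $k$, by Lemma \ref{lem:descent}. If it fails, then $L(k)\cdot v$ is not cocharacter-closed over $k$, by Theorem \ref{thm:ascent}. But \eqref{eq:star} does not involve $S$, and it is unchanged when $k$ is replaced with a field $k'$ between $k$ and $k_s$. Taking the trivial torus and comparing $k$ with $k'$ gives (ii). Comparing $S$ with the trivial torus gives (iii) for $v\in V(k)$.

It remains to prove (iii) for arbitrary $v\in V$. Write $v=\sum_{i=1}^n\alpha_iv_i$, where $v_i\in V(k)$ and the $\alpha_i\in\ovl k$ are linearly independent over $k$. Put $\tuple v=(v_1,\ldots,v_n)\in V^n(k)$. A $k$-defined subspace of $V$ contains $v$ if and only if it contains every $v_i$. Applied to the fixed space $V^S$, this shows that $S$ fixes $\tuple v$. Applied to $V_{\lambda,\geq 0}$ with $\lambda\in Y_k(G)$, it shows that $v$ has a limit $v'$ along $\lambda$ if and only if $\tuple v$ has a limit $\tuple v'$ along $\lambda$; note that $\tuple v'$ is then a $k$-point. The linear map $(x_i)\mapsto\sum\alpha_ix_i$ from $V^n$ to $V$ is $G$-equivariant and is injective on $V^n(k)$. So for $g\in G(k)$ we have $v'=g\cdot v$ if and only if $\tuple v'=g\cdot\tuple v$. Hence neither of the conditions in (iii) changes when $v$ is replaced with the $k$-point $\tuple v$, and we are done.
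\end{proof}

\begin{rem}
The same steps remove the assumption that $k$ is perfect from \cite[Thm.\ 3.3]{GIT}: if $v\in V$, $\lambda\in Y_k(G)$ and $v'=\lim_{a\to 0}\lambda(a)\cdot v$ lies in $G(k)\cdot v$, then $v'\in U_\lambda(k)\cdot v$. Indeed, we may assume $v\in V(k)$ as above. No equivariant map $f$ as in Proposition \ref{prop:separate} can exist, so $v'\in U_\lambda(k_s)\cdot v$. Now apply Lemma \ref{lem:descent} with $S=1$.
\end{rem}

\section{Applications to $G$-complete reducibility}
\label{sec:cr}

A subgroup $H$ of $G$ is \emph{$G$-completely reducible over $k$} if each $k$-defined R-parabolic subgroup containing $H$ has a $k$-defined R-Levi subgroup containing $H$. Fix a $k$-defined embedding $G\subseteq\GL_m$. Let $E$ be the linear span of $H$ in $\Mat_m$, and let $\tuple h\in H^n$ be a basis of $E$. Then $\tuple h$ is a generic tuple for $H$ in the sense of \cite[Def.\ 5.4]{GIT}. By \cite[Thm.\ 9.3]{cochars}, which we use only for this application, $H$ is $G$-completely reducible over $k$ precisely when the orbit $G(k)\cdot\tuple h$ under simultaneous conjugation is cocharacter-closed over $k$.

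\begin{proof}[Proof of Theorem \ref{thm:cr}]
(i). Since $H$ is $k$-defined, so is $E$. Choose a basis $\tuple e$ of $E$ consisting of $k$-points. The change of basis is a $G$-equivariant linear automorphism of $(\Mat_m)^n$ taking $\tuple h$ to $\tuple e$. So over either of $k$ and $k'$, the orbit of $\tuple h$ is cocharacter-closed if and only if that of $\tuple e$ is. Now apply Theorem \ref{thm:main}(ii) to $\tuple e$.

(ii). The torus $S$ fixes $\tuple h$, and the criterion above holds with the same tuple for $C_G(S)$ in place of $G$. So this follows from Theorem \ref{thm:main}(iii).
\end{proof}

\end{document}
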